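\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Erdos}{Erd\H{o}s}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Forbidden Sidon sets are typical,\\ featuring a cubic obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
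\maketitle

\begin{abstract}
\Erdos{} conjectured that every finite Sidon set extends to a finite perfect difference set.
Hall, and later Alexeev and Mixon, found special counterexamples.
We show that counterexamples are typical: if $K/N^{1/3}\to\infty$ and $K=o((N\log N)^{1/3})$, then for almost every $k\le K$, almost no $k$-element Sidon subset of $\{1,\dotsc,N\}$ extends to any perfect difference set.

For Singer difference sets, which are conjecturally the only ones, ten elements are enough.
For each fixed $k\ge10$, the $k$-element sets that extend to a Singer set have density $k^{-k}e^{O(k)}$, and for $k=10$ this density is below $1.2\cdot10^{-5}$.

We also prove that every perfect difference set obeys a cubic analogue of Hall's polarity obstruction.
It follows that the conjecture fails even for sets whose triple sums are all distinct.
\end{abstract}

\section{Introduction}\label{section:intro}

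We begin with the objects in one of \Erdos{}'s prize problems.

\begin{definition}
A set of integers is a \emph{$B_h$ set} if a sum of $h$ of its elements determines the summands up to order.
A \emph{Sidon set} is a $B_2$ set.
A set $B\subset\bbZ/v\bbZ$ is a \emph{perfect difference set} if each nonzero residue equals $b-b'$ for exactly one pair $(b,b')\in B^2$.
In that case $\abs{B}=q+1$ and $v=q^2+q+1$ for an integer $q$, called the \emph{order} of~$B$.
\end{definition}

\begin{definition}
A finite set of integers \emph{extends} to $B$ if its elements are distinct modulo~$v$ and their residues lie in~$B$.
A finite Sidon set is \emph{forbidden} if it extends to no perfect difference set.
\end{definition}

\Erdos{} offered \$1000 for settling the following, in a version with prime order~\cite{Er80}.

\begin{conjecture}\label{conjecture:erdos}
No finite Sidon set is forbidden.
\end{conjecture}

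Alexeev and Mixon~\cite{AM} proved that $\{1,2,4,8,13\}$ is forbidden, and they noticed that Hall~\cite{Hall} had recorded the forbidden set $\{-8,-6,0,1,4\}$ in 1947.
Both examples are built to contain several linear coincidences.
One could therefore still hope that \Erdos{} was right about most Sidon sets.
Our main result rules this out.
Write $[N]=\{1,\dotsc,N\}$, and let $\pi(N,k)$ be the proportion of the $k$-element Sidon subsets of $[N]$ that extend to some perfect difference set.

\begin{restatable}{theorem}{theoremtypical}\label{theorem:typical}
Suppose the integer $K=K(N)$ satisfies $K/N^{1/3}\to\infty$ and $K=o((N\log N)^{1/3})$.
Then
\[ \frac1K\sum_{k=1}^K\pi(N,k)\to0\qquad\text{as }N\to\infty. \]
That is, for all but $o(K)$ sizes $k\le K$, all but an $o(1)$ proportion of the $k$-element Sidon subsets of $[N]$ are forbidden.
\end{restatable}

Nothing is assumed here about the modulus or about the structure of the difference set.
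Nor is the theorem a consequence of the known examples: as the proof will show, these typical sets contain no affine copy of any fixed five-element set.

We can treat far smaller sets if we look only at the perfect difference sets that anyone knows how to construct.

\begin{definition}\label{definition:singer}
Let $q$ be a prime power, let $\eta\in\bbF_{q^3}^*$ represent a generator of $\bbF_{q^3}^*/\bbF_q^*$, and let $L\subset\bbF_{q^3}$ be a two-dimensional $\bbF_q$-subspace.
Then $\{i \bmod v:\eta^i\in L\}$ is a perfect difference set of order~$q$~\cite{Singer}.
We call it a \emph{Singer set}.
\end{definition}

The following is the difference-set form of the conjecture, going back to Hall~\cite{Hall}, that finite cyclic projective planes are Desarguesian.
None of our theorems assumes it.

\begin{conjecture}\label{conjecture:hall}
Every perfect difference set of order at least $2$ is a Singer set.
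\end{conjecture}

Let $\sigma(N,k)$ be the proportion of the $k$-element Sidon subsets of $[N]$ that extend to some Singer set, of any order.

\begin{restatable}{theorem}{theoremsinger}\label{theorem:singer}
\leavevmode
\begin{itemize}
\item[(a)] For each fixed $k\ge10$, the limit $d_k=\lim_{N\to\infty}\sigma(N,k)$ exists, and
\[ (14k)^{-k}\le d_k\le 6(k-1)^{4-k}. \]
\item[(b)] If $k=k(N)\to\infty$ and $k=o((N\log N)^{1/3})$, then $\sigma(N,k)\to0$.
\end{itemize}
\end{restatable}

Thus more than $99.998\%$ of ten-element sets lie in no Singer set.
Since almost all ten-element sets are $B_h$ sets for any fixed~$h$, excluding short linear relations cannot repair Conjecture~\ref{conjecture:erdos} for Singer sets.

For arbitrary perfect difference sets, we take the first step in that direction.
The polarity argument of~\cite{Hall,AM} starts from nontrivial solutions of $2x+y'=2x'+y$, which a $B_3$ set does not have.
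A different obstruction (Proposition~\ref{proposition:cubic}) gives the following.

\begin{restatable}{theorem}{theoremexplicit}\label{theorem:explicit}
\leavevmode
\begin{itemize}
\item[(a)] The set $\{0,1,4,13,40,122\}$ is a forbidden $B_3$ set.
\item[(b)] The Sidon set $\{0,1,3,9,13\}$ is forbidden.
\item[(c)] The Sidon set $\{0,3,4,9\}$ extends to no perfect difference set whose modulus is coprime to~$3$.
\end{itemize}
\end{restatable}

Alexeev and Mixon also asked for the size $s$ of the smallest forbidden set.
Niu~\cite{Niu} conjectured that all dilates of $\{0,1,3,11\}$ and $\{0,1,4,11\}$ are forbidden, after testing the first ten of them against the Singer sets of order at most~$317$.
We confirm this for Singer sets of every order.

\begin{restatable}{theorem}{theoremfour}\label{theorem:four}
For every nonzero integer $m$, neither $\{0,m,3m,11m\}$ nor $\{0,m,4m,11m\}$ extends to a Singer set.
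\end{restatable}

We recall that a MathOverflow discussion of~\cite{AM} contains a proof by Will Sawin that three-element Sidon sets always extend, and an argument by Peter M\"uller against $\{0,1,3,11\}$.
We quote these from memory, and we claim no priority for the first half of Theorem~\ref{theorem:four}.

We fall short of the two statements one would most like to have: that four elements suffice against \emph{all} perfect difference sets, and that Theorem~\ref{theorem:singer} holds with $\pi$ in place of~$\sigma$.
By our results, both would follow from Conjecture~\ref{conjecture:hall}, but we prove neither outright.

Section~\ref{section:laws} establishes the two obstructions, and Section~\ref{section:explicit} proves Theorems~\ref{theorem:explicit} and~\ref{theorem:four}.
Sections~\ref{section:typical} and~\ref{section:singer} prove Theorems~\ref{theorem:typical} and~\ref{theorem:singer}, respectively.
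Section~\ref{section:future} lists what remains.

\section{Conics and cubics}\label{section:laws}

In this section, $B$ is a perfect difference set of order $q\ge2$, and all equations are modulo the odd number $v=q^2+q+1$.
For $\ell\in\{2,3\}$ and a residue~$g$, put
\[ c_\ell(g)=\#\{(x,y)\in B^2:\ell x-y=g\},\qquad r(g)=\#\{(x,y)\in B^2:x+y=g\}. \]
Geometrically, $c_\ell(g)$ counts the intersections of the line $B+g$ with the ``curve'' $\ell B$.
Sums in $B$ are unique up to order, so $r$ takes the value $1$ at $q+1$ residues, the value $2$ at $q(q+1)/2$ residues, and the value $0$ at the remaining $q(q-1)/2$ residues.

The plan is to play a congruence against a second moment.
This idea underlies the classical multiplier theorems, and Leung and Zhou~\cite{LZ} used a related calculation for lattice tilings.

\begin{lemma}\label{lemma:moments}
We have
\[ \sum_g c_\ell(g)=(q+1)^2,\qquad \sum_g c_\ell(g)\bigl(c_\ell(g)-1\bigr)=q^2+q\gcd(\ell,v). \]
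Moreover, for every $g$,
\[ c_2(g)\equiv q+1+q\,1_B(g)\pmod 2,\qquad c_3(g)\equiv(q+1)^2+q\,r(g)\pmod 3. \]
\end{lemma}

\begin{proof}
The first sum counts $B^2$.
The second counts the solutions of $\ell(x-x')=y-y'$ in $B$ with $x\ne x'$.
The difference $x-x'$ runs once through the $q^2+q$ nonzero residues.
Each of these gives one pair $(y,y')$, except for the $\gcd(\ell,v)-1$ residues killed by~$\ell$, which give $q+1$ pairs.

For the congruences, count the solutions of $x_1+\dots+x_\ell-y=g$ in~$B$.
Given $x_1,\dotsc,x_{\ell-1}$, there are $q+1$ choices of $(x_\ell,y)$ if $x_1+\dots+x_{\ell-1}=g$, and one choice otherwise.
The total is therefore the right-hand side of the relevant congruence.
Cyclically shifting $x_1,\dotsc,x_\ell$ permutes the solutions in orbits of size $1$ or~$\ell$, and there are $c_\ell(g)$ fixed points.
\end{proof}

The next two results are due to Hall~\cite{Hall}, who obtained the second from Baer's work on polarities~\cite{Baer}.

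\begin{lemma}\label{lemma:multiplier}
Suppose $\ell$ divides $q$.
Then exactly one residue $g$ has $c_\ell(g)\ge2$, and this $g$ satisfies $\ell x-g\in B$ for all $x\in B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:moments}, $c_\ell(g)\equiv1\pmod\ell$, so the integers $c_\ell(g)-1$ are nonnegative.
Their sum is $(q+1)^2-v=q$.
Since $\gcd(\ell,v)=1$, the sum of their squares is $(q^2+q)-q=q^2$.
Hence one of them equals $q$ and the others vanish.
Finally, $c_\ell(g)=q+1$ says that every $x\in B$ occurs in a solution.
\end{proof}

\begin{lemma}\label{lemma:conic}
If $q$ is odd, then $c_2(g)\le2$ for all $g$.
Consequently, for any $q$, at most one residue $g$ has $c_2(g)\ge3$.
\end{lemma}

\begin{proof}
For odd $q$, Lemma~\ref{lemma:moments} shows that $c_2(g)$ is odd for exactly $q+1$ residues, and that
\[ \sum_g c_2(g)\bigl(c_2(g)-2\bigr)=-(q+1). \]
Now $c(c-2)$ is at least $-1$ for odd $c$ and at least $0$ for even $c$, so every term attains its bound.
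This forces $c_2(g)\le2$.
For even~$q$, apply Lemma~\ref{lemma:multiplier}.
\end{proof}

The same calculation turns out to be exactly tight for $\ell=3$.
We are not aware of an earlier statement of this fact.

\begin{proposition}\label{proposition:cubic}
If $3\nmid q$, then $c_3(g)$ is given by the following table.
In particular, $c_3(g)\le3$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc}
 & $r(g)=0$ & $r(g)=1$ & $r(g)=2$\\
\hline
$q\equiv1\pmod3$ & $1$ & $2$ & $0$ or $3$\\
$q\equiv2\pmod3$ & $0$ or $3$ & $2$ & $1$
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:moments}, the table is correct modulo~$3$, so it is enough to prove $c_3(g)\le3$.
Let $M$ be the number of residues $g$ with $3\nmid c_3(g)$, and let $\Sigma=\sum_g c_3(g)(c_3(g)-3)$.
If $q\equiv1\pmod3$, then $3\mid v$, and
\[ M=\frac{q(q-1)}2+q+1=\frac{q^2+q+2}2,\qquad \Sigma=q^2+3q-2(q+1)^2=-2M. \]
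If $q\equiv2\pmod3$, then $3\nmid v$, and
\[ M=\frac{q(q+1)}2+q+1=\frac{(q+1)(q+2)}2,\qquad \Sigma=q^2+q-2(q+1)^2=-2M. \]
For an integer $c\ge0$, the product $c(c-3)$ is at least $-2$ if $3\nmid c$, and at least $0$ if $3\mid c$.
Both inequalities are strict when $c\ge4$.
Since $\Sigma=-2M$, neither can be strict for any~$g$.
\end{proof}

\section{Explicit forbidden sets}\label{section:explicit}

\theoremexplicit*
\begin{proof}
In each part, suppose the set extends to a perfect difference set $B$ of order $q$ and modulus~$v$.

(a) The map $x\mapsto2x+1$ takes our set to $\{1,3,9,27,81,245\}$.
A sum of three powers of $3$ determines its summands, by its ternary expansion, and so does a sum of two.
Triple sums with $0$, $1$, $2$ or $3$ copies of $245$ lie in the disjoint ranges $[3,243]$, $[247,407]$, $[491,571]$ and $\{735\}$.
So we have a $B_3$ set.

The pairs $(0,1)$, $(1,4)$, $(4,13)$ and $(13,40)$ show that $c_3(-1)\ge4$.
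Proposition~\ref{proposition:cubic} gives $3\mid q$, and then Lemma~\ref{lemma:multiplier} gives $3\cdot40+1=121\in B$.
From $122-121=1-0$ we obtain $122\equiv1\pmod v$.
But the elements of our set are distinct modulo~$v$.

(b) The pairs $(0,0)$, $(1,3)$ and $(3,9)$ show that $c_3(0)\ge3$, while $r(0)=1$.
Proposition~\ref{proposition:cubic} gives $3\mid q$, so $27$ and $39$ lie in $B$ by Lemma~\ref{lemma:multiplier}.
From $39-27=13-1$ we obtain $39\equiv13\pmod v$.
Since $v$ is odd, $13\equiv0\pmod v$, a contradiction.

(c) The pairs $(3,0)$ and $(4,3)$ show that $c_3(9)\ge2$, while $r(9)=2$.
Proposition~\ref{proposition:cubic} excludes $q\equiv2\pmod3$.
If $3\mid q$, then $-9\in B$ by Lemma~\ref{lemma:multiplier}, and $0-(-9)=9-0$ forces $0\equiv9\pmod v$.
Hence $q\equiv1\pmod3$, which means that $3\mid v$.
\end{proof}

\theoremfour*
\begin{proof}
Suppose otherwise, and put $\omega=\eta^m$ in the notation of Definition~\ref{definition:singer}.
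As $m\not\equiv0\pmod v$, the element $\omega$ has degree $3$ over $\bbF_q$, and $L$ is spanned by $1$ and~$\omega$.
Both sets have two elements that differ by $3m$, so $\omega^3\notin\bbF_q$.
Let $t^3-\alpha t^2-\beta t-\gamma$ be the minimal polynomial of $\omega$.
We will find a root of it in $\bbF_q$, which is absurd.

Let $u_n$ be the coefficient of $\omega^2$ when $\omega^n$ is written in the basis $1,\omega,\omega^2$.
Then $\omega^n\in L$ exactly when $u_n=0$, and
\[ u_0=u_1=0,\qquad u_2=1,\qquad u_{n+3}=\alpha u_{n+2}+\beta u_{n+1}+\gamma u_n. \]

For the first set, $\alpha=u_3=0$, and so $\beta\ne0$.
The terms $u_4,\dotsc,u_{11}$ are
\[ \beta,\quad\gamma,\quad\beta^2,\quad2\beta\gamma,\quad\beta^3+\gamma^2,\quad3\beta^2\gamma,\quad\beta^4+3\beta\gamma^2,\quad\gamma(4\beta^3+\gamma^2). \]
Since $\gamma\ne0$, we get $\gamma^2=-4\beta^3$.
Thus $q$ is odd and $-\gamma/(2\beta)$ is a root.

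For the second set, $\alpha^2+\beta=u_4=0$, and so $\alpha\ne0$.
After replacing $\omega$ by $\omega/\alpha$, the minimal polynomial is $t^3-t^2+t-\gamma$.
The terms $u_5,\dotsc,u_{11}$ are
\[ \gamma-1,\quad2\gamma-1,\quad\gamma,\quad(\gamma-1)^2,\quad3\gamma^2-4\gamma+1,\quad3\gamma^2-2\gamma,\quad\gamma^3-2\gamma^2+3\gamma-1. \]
At $t=1-\gamma$, the minimal polynomial takes the value $-u_{11}=0$.
\end{proof}

\section{Typical Sidon sets}\label{section:typical}

Let $Z_k$ be the number of ordered $k$-tuples of distinct elements of $[N]$ that form a Sidon set.
Clearly $Z_k\le NZ_{k-1}$.
For a lower bound, we use one result from the literature.

\begin{theorem}[Kohayakawa, Lee, R\"odl and Samotij~\cite{KLRS}]\label{theorem:klrs}
For each $0<\varepsilon\le1/6$ there is a constant $c>0$ with the following property.
If each element of $[N]$ is selected independently with probability $N^{-2/3+\varepsilon}$, then with probability tending to $1$, the selection contains a Sidon set of size at least $c(N\log N)^{1/3}$.
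\end{theorem}

\begin{lemma}\label{lemma:many}
If $k\to\infty$ and $k=o((N\log N)^{1/3})$, then $Z_k\ge N^kk^{-o(k)}$.
\end{lemma}

\begin{proof}
Suppose first that $k\le N^{1/3}/2$.
A number that cannot be added to a given Sidon set with $j<k$ elements has the form $a+b-c$ or $(a+b)/2$ with $a,b,c$ in the set.
There are at most $j^3+j^2\le N/8$ such numbers, so $Z_k\ge(7N/8)^k$.

Otherwise, fix $\varepsilon$ and put $p=N^{-2/3+\varepsilon}$.
The expected number of $k$-element Sidon sets in the selection of Theorem~\ref{theorem:klrs} is $Z_kp^k/k!$, and this is at least $1/2$ for large~$N$.
Hence $Z_k\ge\frac12(k/ep)^k\ge\frac12(N^{1-\varepsilon}/2e)^k$.
This suffices, because $\varepsilon$ is arbitrary and $\log N=O(\log k)$.
\end{proof}

Here is the configuration that we will find inside a random Sidon set.

\begin{definition}
A \emph{hexad} is a set of six integers that can be labeled $x_1,x_2,x_3,y_1,y_2,y_3$ so that
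\begin{equation}\label{eq:hexad}
2x_1-y_1=2x_2-y_2=2x_3-y_3.
\end{equation}
We call this common number a \emph{value} of the hexad.
\end{definition}

By Lemma~\ref{lemma:conic}, if a set extends to a perfect difference set modulo~$v$, then the values of all its hexads are congruent modulo~$v$.

The linear forms that vanish on the real solutions of~\eqref{eq:hexad} are the forms $\sum_i\lambda_i(2x_i-y_i)$ with $\sum_i\lambda_i=0$.
We note two consequences for a nonzero form of this kind.
It involves at least four variables, and if its coefficients are integers, then their absolute values sum to at least~$6$.

The difficulty is that a random set of our size is Sidon with exponentially small probability, so estimates for unconditioned random sets are of no use.
We will instead resample six elements while holding the others fixed.
This works whenever the last few elements have many choices on average, which is the role of hypothesis~\eqref{eq:regular} below.

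\begin{proposition}\label{proposition:regular}
Suppose $N^{1/3}\le k\le N^{1/3}\log N$ and
\begin{equation}\label{eq:regular}
Z_k\ge N^{12-0.01}Z_{k-12}.
\end{equation}
Then $\pi(N,k)=O(N^2/k^6+N^{-0.05})$, with an absolute implied constant.
\end{proposition}

\begin{proof}
We may assume that $N$ is large.
Let $(X_1,\dotsc,X_k)$ be uniform among the $Z_k$ Sidon tuples, and let $S$ be its set of entries.
For $j\le12$, we have $Z_{k-j}\le N^{12-j}Z_{k-12}\le N^{0.01-j}Z_k$.
Therefore every fixed set $J$ of $j\le12$ integers satisfies
\begin{equation}\label{eq:contain}
\bbP(J\subset S)\le k^jZ_{k-j}/Z_k\le N^{0.02-2j/3}.
\end{equation}

\smallskip\noindent\emph{Step 1: Hexads rarely overlap.}
We claim that the expected number of pairs of distinct intersecting hexads in $S$ is $O(N^{-0.3})$.
Label both hexads and fix which labels coincide; there are $O(1)$ ways to do so.
The union has $u$ elements, where $7\le u\le11$, and they satisfy four linear equations of some rank~$\rho$.
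By~\eqref{eq:contain}, the expected number of such pairs is at most
\[ N^{u-\rho}N^{0.02-2u/3}=N^{0.02+u/3-\rho}. \]
We have $\rho\ge3$, since the second hexad has an element outside the first.
If $u\ge9$, then the hexads share at most three elements.
No nonzero combination of the equations of one hexad is supported on so few variables, and so $\rho=4$.
In every case $u/3-\rho\le-1/3$, which proves the claim.

\smallskip\noindent\emph{Step 2: Two hexads are usually enough.}
Call an integer \emph{special} if it is divisible by $q^2+q+1$ for some integer $q\ge k-1$.
The values of two hexads in $[N]$ differ by less than $3N$, and the number of special integers in $[-3N,3N]$ is at most
\[ 1+\sum_{q\ge k-1}\frac{6N}{q(q+1)}=O(N/k). \]
A labeled hexad is determined by its value and $x_1,x_2,x_3$.
So there are $O(N^8/k)$ pairs of disjoint hexads in $[N]$ with values that differ by a special integer.
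By~\eqref{eq:contain}, the set $S$ contains such a pair with probability $O(N^{0.02}/k)=O(N^{-0.3})$.

Write $H(\cdot)$ for the number of hexads in a set.
If $S$ extends to a perfect difference set of order~$q$, then $q\ge k-1$, so any two values of hexads in $S$ differ by a special integer.
Together with Step~1, this gives
\begin{equation}\label{eq:reduce}
\pi(N,k)\le\bbP(H(S)\le1)+O(N^{-0.3}).
\end{equation}

\smallskip\noindent\emph{Step 3: The last six elements have a fair chance of forming a hexad.}
Put
\[ T=\{X_1,\dotsc,X_{k-6}\},\qquad F=S\setminus T,\qquad V=\{x\in[N]\setminus T:T\cup\{x\}\text{ is Sidon}\}. \]
Call a $6$-tuple in $V^6$ \emph{admissible} if its entries are distinct and form a Sidon set together with~$T$.
Given $T$, the tuple $(X_{k-5},\dotsc,X_k)$ is uniform among the admissible tuples.
There are at most $\abs{V}^6$ of these, so
\begin{equation}\label{eq:small}
\bbP(\abs{V}<N^{0.99})\le Z_{k-6}N^{5.94}/Z_k\le N^{-0.05}.
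\end{equation}

Now fix $T$ with $\abs{V}\ge N^{0.99}$.
Let $n(g)$ count the pairs $(x,y)\in V^2$ with $2x-y=g$.
This function has sum $\abs{V}^2$ and is supported on at most $3N$ integers.
By convexity, the number of solutions of~\eqref{eq:hexad} in $V^6$ is
\[ \sum_g n(g)^3\ge\frac{\abs{V}^6}{9N^2}\ge\frac{N^{3.94}}9. \]
An inadmissible solution either has two equal entries, or creates an equation $a+b=c+d$ with $\{a,b\}\cap\{c,d\}=\emptyset$.
By the definition of $V$, at most two terms of such an equation come from~$T$.
In either case the solution satisfies $\Lambda=t$, where $t$ is a signed sum of at most two elements of $T$, and $\Lambda$ is a nonzero integer linear form in the six entries whose coefficients have absolute values summing to at most~$4$.
There are $O(k^2)$ choices of $(\Lambda,t)$.
Since $4<6$, the form $\Lambda$ is independent of the two equations~\eqref{eq:hexad}, so each choice accounts for at most $N^3$ solutions.
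Thus only $O(k^2N^3)=o(N^{3.94})$ solutions are inadmissible, and
\begin{equation}\label{eq:chance}
\bbP(F\text{ is a hexad}\mid T)\ge\frac1{10N^2}.
\end{equation}

\smallskip\noindent\emph{Step 4: There are usually two hexads.}
Let $\mathcal E$ be the event that $H(T)\le1$ and $\abs{V}\ge N^{0.99}$.
It depends only on~$T$.
If $\mathcal E$ holds and $F$ is a hexad, then either $H(S)\le2$ or $F$ meets another hexad in~$S$.
Given $S$, the set $F$ is a uniformly random six-element subset of~$S$.
Hence~\eqref{eq:chance} and Step~1 give
\[ \binom k6\frac{\bbP(\mathcal E)}{10N^2}\le\binom k6\,\bbP(\mathcal E\text{ and }F\text{ is a hexad})\le\bbE\bigl[H(S)1_{H(S)\le2}\bigr]+O(N^{-0.3})\le3. \]
So $\bbP(\mathcal E)=O(N^2/k^6)$.
Since $H(T)\le H(S)$, inequality~\eqref{eq:small} shows that $\bbP(H(S)\le1)\le\bbP(\mathcal E)+N^{-0.05}$.
Substituting into~\eqref{eq:reduce} completes the proof.
\end{proof}

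\theoremtypical*
\begin{proof}
Define $a_j\ge0$ by $Z_j/Z_{j-1}=N^{1-a_j}$.
Lemma~\ref{lemma:many} gives $a_1+\dots+a_K=o(K)$.
Hypothesis~\eqref{eq:regular} fails at $k\ge12$ exactly when $a_{k-11}+\dots+a_k>0.01$, so it fails for at most $1200(a_1+\dots+a_K)=o(K)$ values of $k\le K$.
Also, only $o(K)$ values of $k$ are smaller than $(KN^{1/3})^{1/2}$.
For every remaining $k\le K$, Proposition~\ref{proposition:regular} gives
\[ \pi(N,k)=O(N/K^3+N^{-0.05})=o(1).\qedhere \]
\end{proof}

\begin{remark}
A fixed five-element set has $O(N^2)$ affine copies in $[N]$.
By~\eqref{eq:contain}, the random set $S$ contains one of them with probability $O(N^{-1.3})$.
This justifies the comment after the statement of Theorem~\ref{theorem:typical}.
\end{remark}

\section{Counting subsets of Singer sets}\label{section:singer}

A union bound handles the Singer sets with modulus at most $N$, but infinitely many larger moduli remain.
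We treat all of them at once, by showing that they cut out only polynomially many subsets of~$[N]$.

A \emph{zero pattern} of $f_1,\dotsc,f_n\in\bbZ[X,Y]$ is a set of the form $\{i:f_i(x,y)=0\}$, where $x$ and $y$ lie in some field.
The field may depend on the pattern.
The next lemma is Nelson's all-characteristics version~\cite{Nelson} of an argument of R\'onyai, Babai and Ganapathy~\cite{RBG}, specialized to our sparse polynomials.

\begin{lemma}\label{lemma:patterns}
Suppose each $f_i$ has degree at most $N$ in each variable, and has coefficients whose absolute values sum to at most~$6$.
Then $f_1,\dotsc,f_n$ have at most $4N^2(n+1)^3$ zero patterns.
\end{lemma}

\begin{proof}
Let $P_1,\dotsc,P_M$ be the zero patterns, so that $M\le2^n$, and put $G_j=\prod_{i\notin P_j}f_i$.
Every sum of distinct $G_j$ is supported on the same $\Delta=(nN+1)^2$ monomials, and its coefficients have absolute value at most $M6^n\le12^n$.
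So there are at most $(2\cdot12^n+1)^\Delta\le2^{(4n+2)\Delta}$ possible sums.

If $M>(4n+2)\Delta$, then two different sets of indices give the same sum.
This yields a relation $\sum_j\epsilon_jG_j=0$ with $\epsilon_j\in\{0,\pm1\}$ not all zero.
Among the indices with $\epsilon_j\ne0$, choose $j$ with $\abs{P_j}$ largest, and evaluate the relation at a point whose zero pattern is~$P_j$.
There $G_j$ is nonzero.
Every other $G_l$ in the relation vanishes, because it has a factor $f_i$ with $i\in P_j\setminus P_l$.
This is a contradiction in any characteristic, so $M\le(4n+2)\Delta\le4N^2(n+1)^3$.
\end{proof}

We combine this with random sampling in the manner of Clarkson and Shor~\cite{CS}.

\begin{proposition}\label{proposition:large}
For $k\ge3$ and $N\ge4$, at most $256N^{(k+9)/2}$ of the $k$-element subsets of $[N]$ extend to a Singer set with modulus greater than~$N$.
\end{proposition}

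\begin{proof}
Fix $a<b$ in $[N]$, and let $\mathcal A$ consist of those subsets in question whose two smallest elements are $a$ and~$b$.
For each $A\in\mathcal A$, choose such a Singer set, with data $q,\eta,L$, and put
\[ P_A=\{c\in[N]:\eta^c\in L\}\supset A. \]
Since the modulus exceeds $N$, the set $P_A$ is Sidon.
Hence $\binom{\abs{P_A}}2<N$, and so $\abs{P_A}\le2\sqrt N$.

The subspace $L$ is spanned by $\eta^a$ and $\eta^b$.
Three elements $z_0,z_1,z_2\in\bbF_{q^3}$ are linearly dependent over $\bbF_q$ exactly when their Moore determinant $\det(z_j^{q^i})_{0\le i,j\le2}$ vanishes.
After rescaling columns, we find that $c\in P_A$ exactly when
\[ f_c(X,Y)=\det\begin{pmatrix}X^a&X^b&X^c\\Y^a&Y^b&Y^c\\1&1&1\end{pmatrix} \]
vanishes at $(\eta^{1-q^2},\eta^{q-q^2})$.
The polynomials $f_c$ do not depend on $A$, and they satisfy the hypotheses of Lemma~\ref{lemma:patterns}.

Form $R\subset[N]\setminus\{a,b\}$ by including each element independently with probability $\theta=N^{-1/2}\le1/2$.
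Say that $A$ is \emph{isolated} if $P_A\cap R=A\setminus\{a,b\}$.
This has probability at least $\theta^{k-2}(1-\theta)^{2/\theta}\ge\theta^{k-2}/16$.
Distinct isolated sets give distinct zero patterns of $(f_c)_{c\in R}$.
Taking expectations in Lemma~\ref{lemma:patterns}, we obtain
\[ \abs{\mathcal A}\,\theta^{k-2}/16\le4N^2\,\bbE(\abs{R}+1)^3. \]
The variable $\abs{R}$ is binomial with mean $\mu\le\sqrt N$, so
\[ \bbE(\abs{R}+1)^3\le\mu^3+6\mu^2+7\mu+1\le(\mu+2)^3\le8N^{3/2}. \]
Therefore $\abs{\mathcal A}\le512N^{(k+5)/2}$.
There are fewer than $N^2/2$ choices of $a$ and~$b$.
\end{proof}

\theoremsinger*
\begin{proof}
Let $k\ge10$, and let $W_k$ count the ordered $k$-tuples of distinct elements of $[N]$ that extend to a Singer set.
Then $\sigma(N,k)=W_k/Z_k$.

Only orders $q\ge k-1\ge9$ can occur.
For a given $q$, there are at most $v$ choices for the class of $\eta$ and $v$ choices for $L$, and hence at most $v^2\le2q^4$ Singer sets.
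Each has density $(q+1)/v<1/q$.
If $v\le N$, then each therefore contains the residues of at most $2N/q$ elements of~$[N]$.
We also note that
\begin{equation}\label{eq:tail}
\sum_{q\ge k-1}2q^{4-k}\le2(k-1)^{4-k}\Bigl(1+\frac{k-1}{k-5}\Bigr)\le6(k-1)^{4-k}.
\end{equation}

(a) The tuples in $\bbZ^k$ with distinct entries that extend to a Singer set of order at most $Q$ form a periodic set.
Its density $d_k(Q)$ is nondecreasing in $Q$, and it is at most $6(k-1)^{4-k}$ by~\eqref{eq:tail}.
By Proposition~\ref{proposition:large}, the number of other tuples counted by $W_k$ is at most
\[ \sum_{q>Q}2q^4(2N/q)^k+256\,k!\,N^{(k+9)/2}=O_k\bigl(Q^{5-k}N^k+N^{k-1/2}\bigr). \]
Since $Z_k/N^k\to1$ for fixed $k$, it follows that $\sigma(N,k)$ tends to $d_k=\lim_Qd_k(Q)\le6(k-1)^{4-k}$.

For the lower bound, take a prime $q$ with $k\le q\le2k$, so that $v\le5k^2$.
A single Singer set of this order already gives $d_k\ge k!/v^k\ge(5ek)^{-k}\ge(14k)^{-k}$.

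(b) The same estimates give
\[ W_k/N^k\le6\cdot2^k(k-1)^{4-k}+256\,k!\,N^{(9-k)/2}. \]
Eventually $90\le k\le N^{0.35}$, and then $k!\,N^{(9-k)/2}\le N^{4.5-0.15k}\le N^{-k/10}\le k^{-k/4}$.
So $W_k\le N^kk^{-k/5}$ for large~$N$.
Lemma~\ref{lemma:many} now gives $\sigma(N,k)\le k^{-k/5+o(k)}\to0$.
\end{proof}

\section{Future directions}\label{section:future}

The most pressing task is to dispense with Conjecture~\ref{conjecture:hall}.
Can the two sets of Theorem~\ref{theorem:four} be excluded from every perfect difference set?
Can one prove that some $B_4$ set is forbidden?
Neither obstruction of Section~\ref{section:laws} applies directly to such a set.
It is encouraging that Low and Schmidt~\cite{LS} recently proved the analogue of Conjecture~\ref{conjecture:hall} for direct product difference sets.

Next, what is the right replacement for $10$ in Theorem~\ref{theorem:singer}?
Heuristically, the Singer sets of order $q$ capture a proportion of about $q^{4-k}$ of all $k$-element sets, and the sum of these proportions converges exactly when $k\ge6$.
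We therefore guess that $\sigma(N,k)\to1$ for $k\le5$, and that the limit is less than $1$ for $k\ge6$.

Finally, we expect that the exceptional sizes in Theorem~\ref{theorem:typical} do not exist.
To remove them, it would suffice to prove~\eqref{eq:regular} for every $k=o((N\log N)^{1/3})$.
Is a uniformly random Sidon subset of $[N]$, with no restriction on its size, forbidden with high probability?

\end{document}
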